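# The free de Finetti theorem from one matrix entry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the free de Finetti theorem of Köstler and Speicher, in Curran's general form for sequences of $*$-homomorphisms and a faithful normal state that need not be tracial. For a suitable magic unitary with tridiagonal entries, the corner entry of the invariance equation says that alternating products of differences $x_j-x_m$ have mean zero. As $m\to\infty$, this becomes the definition of freeness over the tail algebra. Neither direction of the proof uses partitions, cumulants or the Haar state. Averaging the same identity over $m$ gives Curran's approximation theorem for finite sequences, with an explicit constant.

## 1. Introduction

### The theorem

Let $M$ be a von Neumann algebra with a faithful normal state $\varphi$, let $C$ be a unital $*$-algebra, and let $\rho_1,\rho_2,\ldots:C\to M$ be unital $*$-homomorphisms. All statements concern only the von Neumann algebra generated by the $\rho_i(C)$, so we assume that this algebra is $M$. Write $[n]=\{1,\dots,n\}$. A tuple $(j_1,\dots,j_k)$ is *alternating* if $j_l\ne j_{l+1}$ for all $l<k$. Products $\prod_l$ are taken in increasing order of $l$.

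A *magic unitary* over a unital C$^*$-algebra $D$ is a matrix $u=(u_{ij})_{i,j\in[n]}$ in which every row and every column consists of mutually orthogonal projections with sum $1$. By the column relations, the maps
$$\rho_j^u:C\to M\otimes D,\qquad \rho_j^u(c)=\sum_{i=1}^n\rho_i(c)\otimes u_{ij}\qquad(j\in[n])$$
are unital $*$-homomorphisms. (Tensor products are algebraic.) The sequence $(\rho_i)$ is *$u$-invariant* if
$$(\varphi\otimes\mathrm{id})\Big(\prod_{l=1}^k\rho^u_{j_l}(c_l)\Big)=\varphi\Big(\prod_{l=1}^k\rho_{j_l}(c_l)\Big)1_D\tag{1}$$
for all $k$, all $j_l\in[n]$ and all $c_l\in C$. It is *quantum exchangeable* if it is $u$-invariant for every magic unitary $u$. This is the usual definition, since Wang's quantum permutation algebra $A_s(n)$ [Wa] is the universal C$^*$-algebra of an $n\times n$ magic unitary. Taking permutation matrices for $u$ shows that such a sequence is *exchangeable*: its moments are unchanged by injective relabelling of the indices.

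Let $1\in B\subset M$ be a von Neumann subalgebra. Extend $\rho_i$ to the unital algebraic free product by
$$\tilde\rho_i=\rho_i*\mathrm{id}_B:C*B\to M .$$
A *conditional expectation* $E:M\to B$ is a unital $B$-bimodule map. The sequence is *identically distributed* with respect to $E$ if $E\tilde\rho_i$ does not depend on $i$. It is *free* with respect to $E$ if
$$E\big(\tilde\rho_{j_1}(\beta_1)\cdots\tilde\rho_{j_k}(\beta_k)\big)=0$$
whenever $(j_1,\dots,j_k)$ is alternating and the $\beta_l\in C*B$ satisfy $E\tilde\rho_{j_l}(\beta_l)=0$. Finally, put $M_{>n}=W^*(\rho_i(C):i>n)$. The *tail algebra* is $T=\bigcap_nM_{>n}$.

**Theorem A** (Köstler–Speicher [KS], Curran [C1]). *For an infinite sequence $(\rho_i)$, the following are equivalent.*

- (i) *The sequence is quantum exchangeable.*
- (ii) *There are a von Neumann subalgebra $1\in B\subset M$ and a $\varphi$-preserving conditional expectation $E:M\to B$ with respect to which the sequence is free and identically distributed.*

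*In (ii) one can take $B=T$, with $E$ positive and normal.*

The equivalence is Theorem 1.1 of [C1], in full generality.

### Previous proofs

I know of two routes from (i) to (ii).

The more elementary one is the original proof of Köstler and Speicher [KS], for sequences of random variables. They construct the expectation onto $T$ and extend the invariance to coefficients in $T$. Next they prove a factorization property of $E$ [KS, Proposition 4.5], which comes from Köstler's work [K]. Freeness then follows by an induction over the partitions determined by the indices, in which crossing partitions are handled with noncommuting projections [KS, Section 5]. Dykema, Köstler and Williams [DKW] extend this proof to representations of a C$^*$-algebra and to non-faithful states.

Curran [C1] instead lifts the coaction of $A_s(n)$ to the von Neumann algebra and integrates it against the Haar state. He uses the Weingarten formula and estimates the Weingarten matrix, recovering Speicher's moment–cumulant formula in the limit. This method also gives an $O(1/n)$ approximation for sequences of length $n$. Banica, Curran and Speicher [BCS] extend it to other easy quantum groups.

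For (ii)$\Rightarrow$(i), the papers [KS], [C1], [C2] and [DKW] all use operator-valued free cumulants and Speicher's theorem that mixed cumulants of free variables vanish. Further work treats other symmetries [C2, Li, DR] and finite sequences [WJ].

### What is new

Theorem A is known; the contribution is its proof.

1. The main new step is Lemma 1, an exact identity read off from one entry of (1). It replaces both the factorization property and the induction over partitions in [KS], and it replaces the Weingarten analysis in [C1]. Freeness follows from it by a weak limit, with no induction and no estimate.
2. The converse is checked directly from the definition of freeness, without cumulants.
3. Lemma 1 also proves Curran's finite approximation theorem [C1, Theorem 1.2], with the explicit constant $D_k=2k^28^k$. In [C1] the constant is a supremum of expressions in the Weingarten matrix.

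The proof of Theorem A is Sections 2–4. The two routine Lemmas 2 and 3 follow [KS, Propositions 4.2 and 4.3] and are proved here in full. Section 5 treats finite sequences and is not needed for Theorem A.

Some ingredients have precedents. The magic unitary in Lemma 1 is built from the familiar blocks $\left(\begin{smallmatrix}1-q&q\\q&1-q\end{smallmatrix}\right)$, which [KS] also use. Isolating one word in a corner entry is the staircase trick from the theory of polynomial identities. Lehner [Le] studied a notion of weak freeness that is also phrased in terms of exchangeable copies.

### Background used

We use that closed balls of $M$ are weak$^*$ compact, that multiplication is separately weak$^*$ continuous, and the following two facts. A *word* is a product of elements $\rho_i(c)$. The span of the words is weak$^*$ dense in $M$.

**(F1)** An element $z$ of a von Neumann subalgebra $B$ is determined by the numbers $\varphi(bz)$, $b\in B$. Indeed, if they all vanish, take $b=z^*$ and use faithfulness.

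**(F2)** Let $N$ be a von Neumann algebra with a faithful normal state $\psi$, and let $\sigma_i:C\to N$ be unital $*$-homomorphisms with the same joint moments as the $\rho_i$. Then there is a normal unital $*$-homomorphism $\theta:M\to N$ with $\theta\rho_i=\sigma_i$ and $\psi\theta=\varphi$.

Fact (F2) is the uniqueness of the GNS representation. We may assume that the $\sigma_i(C)$ generate $N$. Matching corresponding words gives a unitary $L^2(M,\varphi)\to L^2(N,\psi)$ that intertwines $\rho_i(c)$ with $\sigma_i(c)$. Both GNS representations are faithful and normal, so conjugation by this unitary defines $\theta$.

## 2. The difference identity

Call $\mathbf m=(m_1,\dots,m_k)$ *fresh* for $\mathbf j=(j_1,\dots,j_k)$ if the $m_l$ are distinct and none of them lies in $\{j_1,\dots,j_k\}$.

**Lemma 1.** *Let $k\ge1$, let $\mathbf j\in[n]^k$ be alternating, and let $\mathbf m\in[n]^k$ be fresh for $\mathbf j$. There is an $n\times n$ magic unitary $u=u(\mathbf j,\mathbf m)$ over $\mathrm{Mat}_{k+1}(\mathbb C)$ such that every $u$-invariant sequence satisfies*
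$$\varphi\Big(\prod_{l=1}^k\big(\rho_{j_l}(c_l)-\rho_{m_l}(c_l)\big)\Big)=0\qquad(c_1,\dots,c_k\in C).\tag{2}$$

*Proof.* Let $e_0,\dots,e_k$ be the standard basis of $\mathbb C^{k+1}$, and let $q_l$ be the projection onto $\mathbb C(e_{l-1}-e_l)$ for $l\in[k]$. Thus $q_l$ equals $\frac12\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ in rows and columns $l-1,l$, and is zero elsewhere. In particular, $q_lq_r=0$ if $|l-r|\ge2$.

Put
$$u_{j_lm_l}=u_{m_lj_l}=q_l\qquad(l\in[k]).$$
Set the other off-diagonal entries of $u$ to zero, and choose the diagonal entries so that every row sums to $1$.

The only nonzero off-diagonal entry in row $m_l$ is $q_l$. The nonzero off-diagonal entries in any other row $j$ are the $q_l$ with $j_l=j$. These are mutually orthogonal because $\mathbf j$ is alternating. So every row consists of mutually orthogonal projections with sum $1$. Since $u_{ij}=u_{ji}$, the same holds for columns, and $u$ is a magic unitary.

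Now
$$X_l:=\rho^u_{j_l}(c_l)=\rho_{j_l}(c_l)\otimes1-\sum_{r:\,j_r=j_l}\big(\rho_{j_l}(c_l)-\rho_{m_r}(c_l)\big)\otimes q_r$$
is a tridiagonal matrix over $M$, and
$$(X_l)_{l-1,l}=\tfrac12\big(\rho_{j_l}(c_l)-\rho_{m_l}(c_l)\big).$$
The only way from $0$ to $k$ in $k$ steps of size at most one is $0,1,\dots,k$. Hence
$$(X_1\cdots X_k)_{0,k}=2^{-k}\prod_{l=1}^k\big(\rho_{j_l}(c_l)-\rho_{m_l}(c_l)\big).$$
By (1), $(\varphi\otimes\mathrm{id})(X_1\cdots X_k)$ is a multiple of the identity matrix, so its $(0,k)$ entry is zero. This is (2). ∎

For example, $\mathbf j=(1,2,1,2)$ and $\mathbf m=(3,4,5,6)$ give
$$u=\begin{pmatrix}
1-q_1-q_3&0&q_1&0&q_3&0\\
0&1-q_2-q_4&0&q_2&0&q_4\\
q_1&0&1-q_1&0&0&0\\
0&q_2&0&1-q_2&0&0\\
q_3&0&0&0&1-q_3&0\\
0&q_4&0&0&0&1-q_4
\end{pmatrix}.$$

## 3. Quantum exchangeability implies freeness

In this section $(\rho_i)$ is an infinite quantum exchangeable sequence, and $\tilde\rho_i$ is the extension of $\rho_i$ to $C*T$.

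**Lemma 2.** *There is a positive, normal, $\varphi$-preserving conditional expectation $E:M\to T$ such that, for all $j$ and all $\beta\in C*T$,*
$$\tilde\rho_m(\beta)\longrightarrow E\tilde\rho_j(\beta)\quad\text{weak}^*\text{ as }m\to\infty.\tag{3}$$

*Proof.* By exchangeability and (F2), there is a normal $\varphi$-preserving unital $*$-endomorphism $S$ of $M$ with $S\rho_i=\rho_{i+1}$. It satisfies $S^n(M)\subset M_{>n}$.

We first show that $S$ fixes $T$ pointwise. Let $y$ be a word with indices at most $n$. Exchangeability gives $\varphi(yS(x))=\varphi(yx)$ for every word $x$ with indices greater than $n$. By normality this holds for every $x\in M_{>n}$. So if $b\in T$, then $\varphi(yS(b))=\varphi(yb)$ for all words $y$, and hence for all $y\in M$. By (F1), $S(b)=b$.

Let $x\in M$, and let $z$ be a weak$^*$ cluster point of the bounded sequence $S^n(x)$. Then $z\in T$. For $b\in T$ we have
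$$\varphi(bS^n(x))=\varphi(S^n(bx))=\varphi(bx),$$
so $\varphi(bz)=\varphi(bx)$. By (F1) the cluster point is unique, and therefore $E(x):=\lim_nS^n(x)$ exists.

Like each $S^n$, the map $E$ is unital, positive, $\varphi$-preserving and $T$-bimodular. It is normal because it is positive and preserves a faithful normal state. Finally, $\tilde\rho_m(\beta)=S^{m-j}\tilde\rho_j(\beta)$ for $m\ge j$, which gives (3). ∎

**Lemma 3.** *The sequence $(\tilde\rho_i)$ is quantum exchangeable.*

*Proof.* Let $u$ be an $n\times n$ magic unitary over $D$. The homomorphism $\tilde\rho_j^u$ equals $\rho_j^u$ on $C$ and sends $b\in T$ to $b\otimes1$. So it suffices to show, for $b_0,\dots,b_k\in T$, that
$$(\varphi\otimes\mathrm{id})\Big((b_0\otimes1)\prod_{l=1}^k\rho^u_{j_l}(c_l)(b_l\otimes1)\Big)=\varphi\Big(b_0\prod_{l=1}^k\rho_{j_l}(c_l)b_l\Big)1_D .$$
If the $b_l$ are words with indices greater than $n$, this is (1) for the magic unitary $\mathrm{diag}(u,1,\dots,1)$ of sufficiently large size. Both sides are finite linear combinations of fixed elements of $D$, with coefficients that are linear and weak$^*$ continuous in each $b_l$ separately. So the identity extends, one variable at a time, to all $b_l\in M_{>n}$, and $M_{>n}\supset T$. ∎

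**Proof of (i)$\Rightarrow$(ii), with $B=T$.** The left side of (3) does not involve $j$, so the sequence is identically distributed with respect to $E$.

Let $\mathbf j$ be alternating, and let $\beta_l\in C*T$ satisfy $E\tilde\rho_{j_l}(\beta_l)=0$. Fix $b\in T$. By Lemma 3 we may apply Lemma 1 to $(\tilde\rho_i)$ and the elements $b\beta_1,\beta_2,\dots,\beta_k$. For every fresh $\mathbf m$, this gives
$$\varphi\Big(b\prod_{l=1}^k\big(\tilde\rho_{j_l}(\beta_l)-\tilde\rho_{m_l}(\beta_l)\big)\Big)=0 .$$
Let $m_k\to\infty$ with the other indices fixed, then $m_{k-1}\to\infty$, and so on. By (3), each $\tilde\rho_{m_l}(\beta_l)$ tends weak$^*$ to $0$. Only one factor varies at a time, so we obtain $\varphi(bw)=0$, where $w=\prod_l\tilde\rho_{j_l}(\beta_l)$.

Thus $\varphi(bE(w))=\varphi(bw)=0$ for all $b\in T$. By (F1), $E(w)=0$. This is freeness. ∎

## 4. Freeness implies quantum exchangeability

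We use the usual centering procedure of free probability (see [VDN]), which we spell out.

**Centering.** Let $\varepsilon:C*B\to B$ be a unital $B$-bimodule map, and write $\beta^\circ=\beta-\varepsilon(\beta)$. Let $\sigma_1,\dots,\sigma_n$ be unital homomorphisms from $C*B$ to an algebra containing $B$, each equal to the identity on $B$. A *reduced product of length $p\geq1$* is a product
$$\sigma_{j_1}(\beta_1^\circ)\cdots\sigma_{j_p}(\beta_p^\circ)$$
with $\mathbf j$ alternating. A reduced product of length $0$ is an element of $B$.

*Every product $\sigma_{j_1}(\beta_1)\cdots\sigma_{j_k}(\beta_k)$ is a sum of reduced products of length at most $k$, by a formula that does not depend on the family $(\sigma_j)$.*

To see this, start from $1$ and multiply on the right by one factor at a time. Suppose that a reduced product $w$ is to be multiplied by $\sigma_j(\gamma)$. If $w$ ends in a factor $\sigma_j(\beta^\circ)$ with the same index $j$, first remove that factor from $w$ and replace $\gamma$ by $\beta^\circ\gamma$. Then write
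$$w\,\sigma_j(\gamma)=w\,\sigma_j(\gamma^\circ)+w\,\varepsilon(\gamma).\tag{4}$$
Both terms are reduced, because elements of $B$ can be absorbed by the rules $b\gamma^\circ=(b\gamma)^\circ$ and $\beta^\circ b=(\beta b)^\circ$.

**Proof of (ii)$\Rightarrow$(i).** Put $\varepsilon=E\tilde\rho_1$, and let $u$ be an $n\times n$ magic unitary. Apply centering to the two families $(\tilde\rho_j)$ and $(\tilde\rho_j^u)$, identifying $B$ with $B\otimes1$ for the second. It then suffices to check (1) on reduced products.

On $b\in B$, both sides of (1) equal $\varphi(b)1_D$. On a reduced product of length $p\ge1$, the right side is zero by freeness and $\varphi=\varphi E$. The left side is
$$\sum_{\mathbf i\in[n]^p}\varphi\big(\tilde\rho_{i_1}(\beta_1^\circ)\cdots\tilde\rho_{i_p}(\beta_p^\circ)\big)\,u_{i_1j_1}\cdots u_{i_pj_p}.$$
If $\mathbf i$ is alternating, the coefficient vanishes by freeness and identical distribution. Otherwise $i_l=i_{l+1}$ for some $l$, and then $u_{i_lj_l}u_{i_{l+1}j_{l+1}}=0$ because $j_l\ne j_{l+1}$. So every term is zero. ∎

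This completes the proof of Theorem A.

## 5. Finite sequences

For a finite sequence we cannot let $\mathbf m$ tend to infinity, but we can average over $\mathbf m$, and most tuples are fresh. This is the comparison of sampling with and without replacement used by Diaconis and Freedman [DF] in the classical case.

**Theorem B.** *Let $\rho_1,\dots,\rho_n$ generate $M$ and be $u$-invariant for every $n\times n$ magic unitary $u$. Then there are a von Neumann subalgebra $1\in B\subset M$ and a $\varphi$-preserving conditional expectation $E:M\to B$ with the following property.*

*Let $A\supset B$ be a unital $*$-algebra with a conditional expectation $F:A\to B$. Let $\tau_1,\dots,\tau_n:C\to A$ be unital $*$-homomorphisms that are free and identically distributed with respect to $F$, with $F\tilde\tau_1=E\tilde\rho_1$. Then*
$$\Big\|E\Big(\prod_{l=1}^k\tilde\rho_{j_l}(\beta_l)\Big)-F\Big(\prod_{l=1}^k\tilde\tau_{j_l}(\beta_l)\Big)\Big\|\le\frac{2k^28^k}{n}$$
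*for all $\mathbf j\in[n]^k$ and all $\beta_l\in C*B$ with $\|\tilde\rho_1(\beta_l)\|\le1$.*

Taking $\beta_l\in C$ gives [C1, Theorem 1.2]. The hypothesis that the first marginals agree is meant on $C*B$, which is also how it is used in [C1]. Curran takes $B$ to be the fixed-point algebra of the coaction of $A_s(n)$. We use the fixed points of one finite-dimensional magic unitary.

*Proof.* **The algebra.** There are only finitely many magic unitaries $u(\mathbf j,\mathbf m)$ with indices in $[n]$, since freshness forces $k<n$. Let $u$ be the entrywise direct sum of all of them and the $n\times n$ identity matrix. It is a magic unitary over some $\mathrm{Mat}_d(\mathbb C)$, whose normalized trace we denote by $\mathrm{tr}$.

By (1) and (F2), applied with the state $\varphi\otimes\mathrm{tr}$, there is a normal unital $*$-homomorphism $\pi:M\to M\otimes\mathrm{Mat}_d(\mathbb C)$ with $\pi\rho_j=\rho_j^u$. By (1) and normality, $(\varphi\otimes\mathrm{id})\pi(x)=\varphi(x)1$ for all $x\in M$. Put
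$$B=\{b\in M:\pi(b)=b\otimes1\}.$$
Then $\pi\tilde\rho_j=\tilde\rho_j^u$, since these homomorphisms agree on $C$ and on $B$. This has two consequences. First, $(\tilde\rho_j)$ is invariant under $u$, and hence under each summand $u(\mathbf j,\mathbf m)$. Second, since the rows of $u$ sum to $1$,
$$\varepsilon(\beta):=\frac1n\sum_{j=1}^n\tilde\rho_j(\beta)\in B\qquad(\beta\in C*B).$$

**The expectation.** The map $R=(\mathrm{id}\otimes\mathrm{tr})\pi$ is normal, unital, positive, contractive, $\varphi$-preserving and $B$-bimodular. For $x\in M$, let $z$ be a weak$^*$ cluster point of the averages $N^{-1}\sum_{r=0}^{N-1}R^r(x)$. Then $R(z)=z$, so
$$(\varphi\otimes\mathrm{tr})\big(|\pi(z)-z\otimes1|^2\big)=2\varphi(z^*z)-2\,\mathrm{Re}\,\varphi(z^*R(z))=0 .$$
Hence $z\in B$. Also $\varphi(bz)=\varphi(bx)$ for all $b\in B$, so $z$ is unique by (F1). The averages therefore converge, and their limit defines a contractive $\varphi$-preserving conditional expectation $E:M\to B$.

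**Reduced products.** Apply Lemma 1 to $(\tilde\rho_j)$ and $b\beta_1,\beta_2,\dots,\beta_p$ for all $b\in B$, and use (F1). For $\mathbf j$ alternating and $\mathbf m$ fresh, we get
$$E\Big(\prod_{l=1}^p\big(\tilde\rho_{j_l}(\beta_l)-\tilde\rho_{m_l}(\beta_l)\big)\Big)=0.\tag{5}$$
The case $p=1$ shows that $E\tilde\rho_j$ does not depend on $j$. Averaging over $j$ gives $E\tilde\rho_j=\varepsilon$. In particular $\varphi\tilde\rho_j$ does not depend on $j$. Since $\varphi$ is faithful, neither does
$$\|\beta\|:=\|\tilde\rho_j(\beta)\|=\lim_{r\to\infty}\varphi\big(\tilde\rho_j((\beta^*\beta)^r)\big)^{1/2r}.$$
This seminorm on $C*B$ is submultiplicative and satisfies $\|\varepsilon(\beta)\|\le\|\beta\|$.

Let $\mathbf j\in[n]^p$ be alternating and let $\|\beta_l\|\le1$. By the definition of $\varepsilon$,
$$\prod_{l=1}^p\tilde\rho_{j_l}(\beta_l^\circ)=\frac1{n^p}\sum_{\mathbf m\in[n]^p}\ \prod_{l=1}^p\big(\tilde\rho_{j_l}(\beta_l)-\tilde\rho_{m_l}(\beta_l)\big).$$
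Each product on the right has norm at most $2^p$, and by (5) it is annihilated by $E$ when $\mathbf m$ is fresh. A tuple that is not fresh satisfies $m_l=j_r$ for some $l,r$, or $m_l=m_r$ for some $l<r$. The proportion of such tuples is at most $\big(p^2+\binom p2\big)/n\le2p^2/n$. Therefore
$$\Big\|E\Big(\prod_{l=1}^p\tilde\rho_{j_l}(\beta_l^\circ)\Big)\Big\|\le\frac{2p^22^p}{n}.\tag{6}$$

**General products.** Apply the centering procedure of Section 4 to the two products in the theorem. Whenever an element $\beta^\circ\gamma$ appears, split it as $\beta\gamma+(-\varepsilon(\beta)\gamma)$ before using (4). Each of the $k$ steps then replaces one term by at most four. Every element that is centered, and every term of length $0$, has seminorm at most $1$.

We obtain at most $4^k$ reduced products, by the same formula for $(\tilde\rho_j)$ and for $(\tilde\tau_j)$. Those of length $0$ cancel in the difference. Each of the others is annihilated by $F$, by freeness, and contributes at most $2k^22^k/n$ under $E$, by (6). The total is at most $2k^28^k/n$. ∎
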